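\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable choreographies with arbitrarily many bodies\\
and systems with slow and fast variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Newtonian problem of $N=2^K$ equal masses is considered, $K\ge2$.
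It is proved that there are infinitely many planar simple choreographies
all of whose multipliers, in the spatial problem, lie on the unit circle.
Their monodromy operators are diagonalizable up to at most $K$ Jordan blocks
of size two, so that solutions of the variational equations grow at most
linearly. For $N=4$ the choreographies are linearly stable modulo the
classical symmetries. The solutions are obtained by repeatedly replacing
every body by a close binary. The proof uses averaging in a system with slow
and fast variables and the method of generating function; it involves no
numerical computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the stability of simple choreographies, i.e.\ of periodic motions in
which $N$ equal masses follow one another along a single closed curve at equal
time intervals. The question is whether such a motion can be stable when
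there are more than three bodies, and in particular when $N$ is large.

It is proved that, for every $N=2^K\ge4$, there are infinitely many simple
choreographies without any exponentially growing linear mode, either in the
plane of motion or transverse to it (Theorem \ref{th:main}). The monodromy
operator is structurally stable on an invariant subspace of codimension $2K$,
in the sense of Theorem \ref{th:struct}. For four bodies this gives linear
stability in the usual sense (Corollary \ref{cor:four}). These results are
derived from a theorem on doubling the number of bodies (Theorem \ref{th:double}).

The figure eight with $N=3$ was found by C.~Moore \cite{Moore}, and its
existence was proved by A.~Chenciner and R.~Montgomery \cite{CM}. Its stability
was observed by C.~Sim\'o \cite{Simo8} and established, with computer
assistance, by G.~Roberts \cite{Rob} and by T.~Kapela and C.~Sim\'o \cite{KS};
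see \cite{Spatial} for recent results on spatial three-body orbits. Many simple
choreographies exist for every $N$ (G.~Yu \cite{Yu}). However, the rotating
regular polygon is unstable for all $N\ge3$ (R.~Moeckel \cite{Moe}), and the
numerical surveys \cite{CGMS,Simo} met no stable example with $N\ge4$.
Later T.~Ouyang and Z.~Xie \cite{OX} found four-body choreographies whose
stability they checked numerically. To our knowledge, stability has not been
proved for any simple choreography with $N\ge4$, and no stable examples with
arbitrarily large $N$ were known. Periodic solutions obtained by replacing bodies
with small clusters are constructed by M.~Fontaine and
C.~Garc\'{\i}a-Azpeitia \cite{FG}; these works concern existence.
Separation of scales at fixed masses also gives quasi-periodic
motions, see \cite{Zhao,Tori}.

The main idea is taken from E.\,A.~Kudryavtseva's work \cite{Kud} on planetary
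systems with satellites. There the problem is rescaled so that the symplectic
structure becomes $\omega_0+\delta\omega_1$ and the equations remain regular at
$\delta=0$. Periodic solutions are then critical points of a generating function
on a torus of phases, and a nondegenerate extremum gives a stable solution.
That theorem does not apply to choreographies, for two reasons. Firstly, most of
the phases are now prescribed by the symmetry and cannot be placed at an
extremum. All the binaries of a given size are in $1:1$ resonance, and we have to
prove that their mutual phases are stable. Secondly, we cannot show that the
extremum in the remaining phases is nondegenerate, so we need a stability
argument, and an induction, that allow it to be degenerate.

Only linear approximation is studied here, and only for $N$ a power of two.
For $K\ge3$ we do not exclude up to $K-2$ Jordan blocks besides the two that
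come from the first integrals.

The paper is organized as follows. The results are stated in \S\ref{sec:results}.
In \S\ref{sec:gen} we describe the method of generating function and state the
doubling theorem. In \S\ref{sec:reduce} the problem of $n$ binaries is brought to
a normal form. The doubling theorem is proved in \S\ref{sec:construct} and
\S\ref{sec:signs}, and the main results are derived from it in \S\ref{sec:derive}.

\section{Statement of the problem, main results and method of constructing solutions}
\label{sec:results}

\subsection{Statement of the problem}

Consider $n$ bodies of mass $1/n$ at points $q_j\in\R^3=\C\times\R$,
$j\in\Z/n\Z$. The Hamilton function and the symplectic structure are
$$
H_n=\frac n2\sum_j|p_j|^2-\frac1{n^2}\sum_{i<j}\frac1{|q_i-q_j|},
\qquad \omega=dp\wedge dq .
$$
Let $\cX_n$ be the phase space with $\sum q_j=\sum p_j=0$ and without
collisions, and let $\Phi^t$ be the flow. States and solutions lying in
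$\C\times\{0\}$ are called \emph{planar}. We write $e^{i\alpha}$ for the rotation
by the angle $\alpha$ about the vertical axis.

\begin{Def}
A collision-free $T$-periodic solution is a \emph{simple choreography} if,
for some numbering of the bodies, $q_j(t)=q_0(t+jT/n)$. Its \emph{monodromy
operator} is $d\Phi^T$ at a point of the orbit, acting on the whole tangent space
of $\cX_n$. The eigenvalues of this operator are the \emph{multipliers}.
\end{Def}

A real symplectic operator preserves the Hermitian \emph{Krein form}
$\kappa(v)=-i\omega(v,\bar v)$. An eigenvalue is called \emph{definite} if
$\kappa$ is definite on its generalized eigenspace. Such an eigenvalue is semisimple and
lies on the unit circle, and the eigenvalues into which it splits under a small
symplectic perturbation are again definite. If all eigenvalues are definite, the
operator is \emph{structurally stable}: its powers are bounded, and the same is
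true of all nearby symplectic operators (Krein's theorem, see \cite[Ch.~III]{YS}).

\subsection{Main results}

\begin{The}[on stable choreographies]\label{th:main}
Let $N=2^K$, $K\ge2$. The problem of $N$ equal masses has infinitely many
pairwise non-similar planar simple choreographies with the following properties.
All multipliers in the spatial problem lie on the unit circle. The Jordan form of
the monodromy operator is diagonal, except for at most $K$ blocks of size two
with eigenvalue $1$. In particular, all solutions of the variational equations
are $O(|t|)$ as $|t|\to\infty$.
\end{The}

The last estimate cannot be improved for any periodic solution: differentiation
of the family $s^2q(s^{-3}t)$ at $s=1$ gives a linearly growing solution of the
variational equations.

From now on $\alpha=2\pi/3$. Our solutions satisfy
\begin{equation}\label{eq:twist}
q_j(t+1)=e^{i\alpha}q_{j+1}(t).
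\end{equation}
Define $g:\cX_n\to\cX_n$ by $(gq)_j=e^{-i\alpha}q_{j-1}$, and likewise on the
momenta. It commutes with the flow. The solutions of the form (\ref{eq:twist})
are given by the fixed points of the \emph{succession map}
$$
A=A_n:=g\circ\Phi^1 .
$$

\begin{The}[on structural stability]\label{th:struct}
The choreographies in Theorem \ref{th:main} can be chosen to satisfy
(\ref{eq:twist}) and to have the following property. The tangent space at the
corresponding fixed point of $A_N$ is a sum $V_1\oplus V'$ of symplectic
$dA_N$-invariant subspaces, where $\dim V_1=2K$ and $dA_N|_{V'}$ is structurally
stable. The Hamiltonian vector fields of the energy and of the vertical
component of the angular momentum belong to $V_1$.
\end{The}

\begin{Cor}\label{cor:four}
The spatial problem of four equal masses has infinitely many linearly stable
simple choreographies. That is, after reduction by the energy and the
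angular momentum, the monodromy operator is diagonalizable and its spectrum lies
on the unit circle.
\end{Cor}

\subsection{Method of constructing solutions}

We start from one body at rest and double the number of bodies $K$ times.
At each step the $j$th body of an $n$-body solution is replaced by a binary with
relative vector close to $re^{i(t/\eps+\pi j/n+\const)}$, where $r$ and $\eps$
are very small. Thus the final curve is a system of $K$ epicycles.

Each step adds three groups of multipliers of the succession map. Those coming
from eccentricities and inclinations lie near the points $e^{\pm i\alpha}\zeta$,
$\zeta^{2n}=1$, and are definite because all the binaries rotate in the same
direction. Those coming from the $n-1$ differences of the phases lie in pairs
near the points $\zeta\ne1$, $\zeta^n=1$. They are governed by the interaction of
the quadrupole moments of the binaries, whose sign we compute. Finally, the
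common phase of the binaries gives a pair near $1$. This phase is chosen by
maximizing the generating function.

\section{The method of generating function and the doubling theorem}\label{sec:gen}

Fix $N=2^K$, and let $n=2^k$, $0\le k\le K$.

\begin{Def}\label{def:torus}
Consider a chart $(\varphi,I,w)\in\T^k\times O_1\times O_2$ on $\cX_n$, with
$O_1,O_2$ open and convex, in which $\omega=dI\wedge d\varphi+\omega'$ for a constant
form $\omega'$ in the variables $w$. We require that the reflection in the horizontal
plane act by changing the signs of some of the variables $w$. Write
$A(\varphi,I,w)=(\varphi',I',w')$. A smooth graph
$\Gamma=\{I=I(\varphi),\,w=w(\varphi)\}$ over $\T^k$, formed by planar states,
is called a \emph{nondegenerate torus} if $A$ is defined on $\Gamma$, maps it
into the chart, and
$$
\varphi'=\varphi,\qquad w'=w,\qquad
\det\frac{\partial(\varphi'-\varphi,\,w'-w)}{\partial(I,w)}\ne0
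\qquad\text{on }\Gamma .
$$
\end{Def}

Let $\bM:(\varphi,I,w)\mapsto(\varphi',I',w')$ be a linear operator on
$\C^k\times\C^k\times W$, and let $z\ne0$. Suppose that, for each $\varphi$, the
equations
\begin{equation}\label{eq:bvp}
\varphi'=z\varphi,\qquad w'=zw
\end{equation}
have a unique solution $(I,w)$. We then say that $z$ is \emph{regular}, and define a
$k\times k$ matrix $D(z)$ by
$$
D(z)\varphi:=I-z^{-1}I' .
$$

\begin{Lem}[generating function, cf.\ \cite{Kud}]\label{lem:gen}
On a nondegenerate torus $\Gamma$ one has $(I-I')\,d\varphi=dS$ for a smooth
function $S$. The critical points of $S$ are the fixed points of $A$ on $\Gamma$.
At such a point, the matrix $D(1)$ of the operator $dA$ is the Hessian of $S$.
\end{Lem}

\begin{proof}
Let $\theta$ be the sum of $I\,d\varphi$ and a primitive of $\omega'$ in the variables
$w$. For a loop $\gamma\subset\Gamma$ we have
$\oint_\gamma(I-I')\,d\varphi=\oint_\gamma\theta-\oint_{A\gamma}\theta$.
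The loops $\gamma$ and $A\gamma$ are homotopic in the chart, and $\theta-p\,dq$ is
closed there. So $\theta$ may be replaced by $p\,dq$, whose integrals over loops
are preserved by $\Phi^1$ and by $g$. Hence the form is exact. The second
assertion is now clear. The third holds because the tangent vectors to $\Gamma$
are the solutions of (\ref{eq:bvp}) with $z=1$.
\end{proof}

The next lemma allows the extremum of $S$ to be degenerate. It is a
finite-dimensional form of Bott's method \cite{Bott} of counting multipliers by
the change of an index along the unit circle.

\begin{Lem}[multipliers on an arc]\label{lem:arc}
Let $\bM$ preserve a Hermitian form $\Im(I\cdot\bar\varphi)+h(w)$. Let $C$ be
a closed arc of the unit circle consisting of regular points, and let $\zeta$ be an
interior point of $C$. Suppose that $\bM$ has at most $2k$ eigenvalues on $C$,
counted with multiplicity. Then $D(z)$ is Hermitian on $C$. If $D(\zeta)\le0$ and
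$D>0$ at both ends of $C$, then:

{\rm(A)} $\bM$ has exactly $2k$ eigenvalues on $C$; their Jordan blocks have size
at most two, and size two occurs only for the eigenvalue $\zeta$;

{\rm(B)} if $k=1$ and $D(\zeta)<0$, the two eigenvalues are simple and different
from $\zeta$.
\end{Lem}

\begin{proof}
For a solution of (\ref{eq:bvp}) with $|z|=1$, invariance of the form gives
$\Im(D(z)\varphi\cdot\bar\varphi)=0$. Thus $D(z)$ is Hermitian.

Eliminate $(I,w)$ from the equation $(\bM-z)v=f$. This shows that, near $C$,
$\det(\bM-z)$ equals $\det D(z)$ times a nonvanishing analytic function. It also shows
that the poles of $(\bM-z)^{-1}$ have order at most that of the poles of $D(z)^{-1}$.
By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, $D(z)$ is diagonalized on $C$ by unitary
matrices, with eigenvalues $d_1,\dots,d_k$ analytic in $\arg z$. Each $d_i$ is
positive at the ends and nonpositive at $\zeta$, so it has at least two zeros,
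counted with multiplicity. There are at most $2k$ zeros in all, so each $d_i$ has
exactly two. A double zero at a point other than $\zeta$ would force
$d_i(\zeta)>0$. Since the largest size of a Jordan block is the order of the pole
of the resolvent, (A) follows. In case (B) there is one zero on each side of $\zeta$.
\end{proof}

Let $U_m$ be the group of $m$th roots of unity. Then
$U_{3N}=U_N\sqcup e^{i\alpha}U_N\sqcup e^{-i\alpha}U_N$. For $\zeta\in U_{3N}$ let
$B_\zeta$ be the open disc with centre $\zeta$ and radius $1/(3N)$. The closures of
these discs are disjoint. Let $C_1$ be the arc of the unit circle in
$\overline{B_1}$.

For an $n$-body solution of the form (\ref{eq:twist}), the mutual distances have
period $n$. Denote the mean value in time by $\langle\cdot\rangle$, and put
\begin{equation}\label{eq:h}
c(d):=\bigl\langle|q_0-q_d|^{-5}\bigr\rangle,\qquad
h_\zeta:=\sum_{d=1}^{n-1}|1-\zeta^d|^2\,c(d)\cos\frac{2\pi d}n,
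\qquad \zeta\in U_n\setminus\{1\}.
\end{equation}
Further, put
\begin{equation}\label{eq:J}
\sigma_j:=\frac1n\sum_{i\ne j}|q_i-q_j|^{-3},\qquad
\cJ:=\bigl\langle|q_0-q_1|^{-5}(\Theta_0-\Theta_1)\bigr\rangle ,
\end{equation}
where $\Theta_j$ is the primitive of $\sigma_j-\langle\sigma_j\rangle$ with zero mean.
The number $\cJ$ is needed only for $n=4$, where $h_{-1}=0$ identically.

\begin{Def}\label{def:adm}
A nondegenerate torus is \emph{admissible} if, at every point of global maximum of
$S$, the operator $\bM=dA$ and the corresponding solution have the following
properties.

(a) The spectrum of $\bM$ lies in the union of the discs $B_\zeta$.

(b) For $\zeta\in e^{i\alpha}U_N$, the Krein form is positive definite on the
spectral subspace of $B_\zeta$. (By conjugation, it is negative definite for
$\zeta\in e^{-i\alpha}U_N$.)

(c) For $\zeta\in U_N\setminus\{1\}$, all eigenvalues in $B_\zeta$ are definite and
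different from $\zeta$.

(d) The disc $B_1$ contains exactly $2k$ eigenvalues. All points of $C_1$ are
regular, and $D>0$ at the ends of $C_1$.

(e) $h_\zeta<0$ for all $\zeta\in U_n\setminus\{1\}$ with $(n,\zeta)\ne(4,-1)$.
If $n=4$, then $\cJ>0$.
\end{Def}

For $n=1$ the space $\cX_1$ is a point, and it is an admissible torus.

\begin{The}[on doubling]\label{th:double}
Let $n<N$, and suppose that $A_n$ has an admissible torus. Put $\beta=\pi/n$.
Then every sufficiently small $\eps>0$ with
\begin{equation}\label{eq:eps}
1/\eps\equiv\alpha+\beta\pmod{2\pi}
\end{equation}
gives an admissible torus of $A_{2n}$. The solutions corresponding to the maxima of
its generating function have the form
\begin{equation}\label{eq:form}
q_j=Q_j+\tfrac12x_j,\qquad
x_j=r\bigl(e^{i(t/\eps+\beta j+\const)}+o(1)\bigr),\qquad r^3=\eps^2/n .
\end{equation}
Here $(Q_j)$ is $o(1)$-close to an $n$-body solution corresponding to a maximum of
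the old generating function. The estimates are uniform on bounded time intervals as
$\eps\to0$.
\end{The}

\section{Reducing the problem of $n$ binaries to a system with slow and fast variables}
\label{sec:reduce}

Write the positions of $2n$ bodies as $q_j=Q_j+x_j/2$, $j\in\Z/2n\Z$, where
$Q_{j+n}=Q_j$ and $x_{j+n}=-x_j$. Let $P_j,y_j$ be the conjugate momenta,
$0\le j<n$. Put $X=(Q,P)\in\cX_n$, $Q_{ij}=Q_i-Q_j$, $M=1/n$ and $\mu=M/4$. Then
$$
H_{2n}=H_n(X)+\sum_j\Bigl(\frac{|y_j|^2}{2\mu}-\frac{\mu M}{|x_j|}\Bigr)+U,
$$
$$
U=M^2\sum_{i<j}\Bigl(\frac1{|Q_{ij}|}
-\frac14\sum_{\pm,\pm}\frac1{|Q_{ij}+(\pm x_i\pm x_j)/2|}\Bigr).
$$
Here and below, sums over binaries run from $0$ to $n-1$. We make the scaling
$$
x_j=r\xi_j,\qquad y_j=\frac{\mu r}\eps\,\eta_j,\qquad r^3=M\eps^2,\qquad \rho:=r^2 .
$$
Thus $\rho$ is of order $\eps^{4/3}$. We shall repeatedly use that
\begin{equation}\label{eq:orders}
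\eps^2=o(\rho),\qquad \rho=o(\eps),\qquad \eps^3=o(\rho^2).
\end{equation}
The function $U$ is even in $r$ and vanishes at $r=0$. Hence $U=\mu\rho V$, where
$V=V_2+\rho V_4+O(\rho^2)$ is analytic in $(Q,\xi,\rho)$. Because of the summation over
signs, $V_2$ is a sum of terms each involving only one of the vectors $\xi_j$.

For the Kepler problem $|\eta|^2/2-1/|\xi|$ we use the Poincar\'e variables
$(\lambda,\Lambda,u)$, $u=(u^1,u^2)\in\C^2$; see \cite[Ch.~2]{AKN}. They are analytic
near the positively oriented horizontal circular orbits. The Kepler energy is
$-1/(2\Lambda^2)$, and the symplectic structure is
$d\Lambda\wedge d\lambda+\omega_u$, where $\omega_u$ is the standard form on $\C^2$.
For $u=0$ one has $\xi=\Lambda^2e^{i\lambda}$. The variables $u^1$ and $u^2$ describe
the eccentricity and the inclination. The symmetries act as follows:
\begin{itemize}
\item the rotation $e^{i\alpha}$ sends $(\lambda,u)$ to $(\lambda+\alpha,e^{-i\alpha}u)$;
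\item the reflection in the horizontal plane changes the sign of $u^2$;
\item the map $(\xi,\eta)\mapsto(-\xi,-\eta)$ sends $(\lambda,u^1,u^2)$ to
$(\lambda+\pi,-u^1,u^2)$.
\end{itemize}

Put $\Lambda_j=1+\eps L_j$. The symplectic structure becomes
\begin{equation}\label{eq:omega}
\omega=dP\wedge dQ+\mu\rho\sum_jdL_j\wedge d\lambda_j
+\frac{\mu\rho}\eps\sum_j\omega_{u_j},
\end{equation}
and, up to an additive constant,
\begin{equation}\label{eq:H}
H_{2n}=H_n(X)+\mu\rho\Bigl(\frac1\eps\sum_jL_j+F\Bigr),
\qquad F=F_0:=\sum_jk_\eps(L_j)+V .
\end{equation}
Here $k_\eps(L)=-\frac32L^2+O(\eps L^3)$ is smooth in $(L,\eps)$.

Let a bar denote the average over the simultaneous shift of all the angles
$\lambda_j$. We work with $L,u$ small and with $X$ in a fixed compact region invariant under
rotations about the vertical axis, the reflection and cyclic relabelling. Symbols
$O(\cdot)$ for functions include their derivatives in the phase variables up to any
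fixed order.

\begin{Lem}[normal form]\label{lem:nf}
There is a symplectic change of the variables $(X,\lambda,L,u)$, $O(\eps)$-close to the
identity and commuting with the above three symmetries of the $2n$-body problem,
after which (\ref{eq:H}) holds with
\begin{equation}\label{eq:F}
F=\sum_jk_\eps(L_j)+\overline V_2+\rho\overline V_4+\eps^2Z+O(\rho^2).
\end{equation}
The functions $\overline V_2$ and $Z=O(1)$ do not depend on $\lambda$. For planar $Q$
and $u^2=0$,
\begin{align}
\overline V_2&=-\frac14\sum_j\Lambda_j^4\,\sigma_j(Q)+O(|u|^2),\label{eq:V2}\\
\overline V_4&=f(Q,\Lambda)-\frac{9M}{128}\sum_{i<j}
\frac{\Lambda_i^4\Lambda_j^4\cos2(\lambda_i-\lambda_j)}{|Q_{ij}|^5}+O(|u|^2),
\label{eq:V4}
\end{align}
where $f$ is a smooth function and $\sigma_j$ is as in (\ref{eq:J}).
\end{Lem}

\begin{proof}
{\it Step 1.} For the moment, regard $\eps$ and $\rho$ as independent parameters.
By (\ref{eq:omega}), the Poisson bracket of $\mu\rho F$ and $\mu\rho G$ is
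$\mu\rho[F,G]$, where
$$
[F,G]=\{F,G\}_{\lambda,L}+\eps\{F,G\}_u+\mu\rho\{F,G\}_X .
$$
The bracket of $H_n$ and $\mu\rho G$ is $\mu\rho\{H_n,G\}_X$. These expressions, and
the Hamiltonian vector field of $\mu\rho G$, are smooth at $\eps=\rho=0$. So the usual
averaging over one fast phase applies, uniformly in the parameters.

Namely, suppose that $F=F'+\eps^sR$ with $F'=\overline{F'}$. Let $\chi$ be the
solution of $\sum_j\partial\chi/\partial\lambda_j=R-\overline R$ with $\overline\chi=0$.
The time-one map of the Hamiltonian $\pm\mu\rho\eps^{s+1}\chi$, with the appropriate
sign, replaces $F$ by $F'+\eps^s\overline R+\eps^{s+1}R'$, where $R'$ is smooth in
all variables and parameters. This construction respects the symmetries. Performing it
for $s=0,1,2$, we obtain
$$
F=\overline F_0+\eps Z_1+\eps^2Z_2+O(\eps^3),
$$
where $Z_1$ and $Z_2$ are averaged functions.

{\it Step 2.} Let $\chi$ be the function used for $s=0$. Up to $O(\eps)$, the function
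$Z_1$ is a linear combination of the averages of $\{H_n,\chi\}_X$,
$[\overline F_0,\chi]$ and $[V-\overline V,\chi]$. The first two averages vanish because
$\overline\chi=0$. The functions $V-\overline V$ and $\chi$ do not depend on $P$, and
depend on $L$ only through $\eps L$. Hence their bracket is $O(\eps)$, and
$Z_1=O(\eps)$.

For $\rho=0$, the function $F_0$ is a sum of terms each depending on $X$ and on the
variables of one binary. Sums of this kind are preserved by the bracket $[\,,]$
with $\rho=0$, by $\{H_n,\cdot\}_X$, and by the construction of $\chi$. The average of
such a sum does not depend on $\lambda$. Therefore $\overline V_2$ and
$Z:=(Z_1/\eps+Z_2)|_{\rho=0}$ do not depend on $\lambda$. The remaining terms are
$O(\rho^2+\eps^2\rho+\eps^3)$, which is $O(\rho^2)$ by (\ref{eq:orders}). This proves
(\ref{eq:F}).

{\it Step 3.} Changing the signs of all the $\xi_j$ preserves $V$. This change is the
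simultaneous shift of the angles by $\pi$, composed with $u^1\mapsto-u^1$.
Hence $\overline V$ is even in $u^1$, and it suffices to compute it at $u=0$.
For $Q,b\in\C$, the average of $|Q+e^{i\lambda}b|^{-1}$ over $\lambda$ is
$$
\frac1{|Q|}+\frac{|b|^2}{4|Q|^3}+\frac{9|b|^4}{64|Q|^5}+O(|b|^6).
$$
Take $b=r(\pm\xi_i\pm\xi_j)/2$. The means of $|b|^2$ and $|b|^4$ over the signs are
$$
\frac\rho4(\Lambda_i^4+\Lambda_j^4),\qquad
\frac{\rho^2}{16}\Bigl((\Lambda_i^4+\Lambda_j^4)^2
+2\Lambda_i^4\Lambda_j^4\bigl(1+\cos2(\lambda_i-\lambda_j)\bigr)\Bigr).
$$
Substituting them into $U$ and dividing by $\mu\rho$ gives (\ref{eq:V2}) and (\ref{eq:V4}).
\end{proof}

We keep the same letters for the new variables. Put
$$
\lambda_j=t/\eps+\beta j+\vt_j .
$$
Since $\lambda_{j+n}=\lambda_j+\pi$, we have $\vt_{j+n}=\vt_j$. The equations of motion are
\begin{equation}\label{eq:motion}
\dot X=v_{H_n}(X)+O(\rho),\qquad
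\dot\vt_j=\frac{\partial F}{\partial L_j},\qquad
\dot L_j=-\frac{\partial F}{\partial\vt_j},\qquad
\dot u=O(\eps),
\end{equation}
where $v_{H_n}$ is the Hamiltonian vector field of $H_n$. They depend explicitly on
$t$ only through the remainder in (\ref{eq:F}). By Lemma \ref{lem:nf},
\begin{equation}\label{eq:dF}
\frac{\partial F}{\partial\vt}=\rho\,\frac{\partial\overline V_4}{\partial\vt}+O(\rho^2),
\qquad
\frac{\partial F}{\partial L_j}
=k_\eps'(L_j)+\eps\frac{\partial\overline V_2}{\partial\Lambda_j}+O(\eps^2).
\end{equation}

\section{Constructing the solutions and computing their multipliers}\label{sec:construct}

In this section we prove Theorem \ref{th:double}, except for property (e) of the new
torus. Let $\Gamma$ be the given admissible torus and $S$ its generating function.
We apply Lemma \ref{lem:nf} in a region containing the trajectories that start near
$\Gamma$, for $0\le t\le1$. We shrink the old chart if necessary.

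\medskip
{\it Step 1. The limit map.} By (\ref{eq:eps}), (\ref{eq:motion}) and (\ref{eq:dF}),
the map $A_{2n}$, written in the variables $(X,\vt,L,u)$, converges with its
derivatives to the direct product
\begin{equation}\label{eq:limit}
X'=A_n(X),\qquad \vt_j'=\vt_{j-1}-3L_{j-1},\quad L_j'=L_{j-1},\qquad u'=\mathbf Ru .
\end{equation}
Here $\mathbf R$ is $e^{i\alpha}$ times a signed cyclic permutation of the $u_j$. The
eigenvalues of $\mathbf R$, as a complex linear operator, lie in
$e^{i\alpha}U_{2n}$. Hence the underlying real symplectic operator has its spectrum in
$e^{\pm i\alpha}U_{2n}$, and its Krein form is positive definite on the part of the spectrum in
$e^{i\alpha}U_{2n}$.

Decompose $\vt$ and $L$ along the vectors $e_\zeta=(\zeta^{-j})_j$, $\zeta\in U_n$.
The components corresponding to different $\zeta$ are orthogonal with respect to the Krein
form. On the $\zeta$-component, (\ref{eq:limit}) acts by
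$$
\mathbf N_\zeta:(\vt_\zeta,L_\zeta)\mapsto\zeta\,(\vt_\zeta-3L_\zeta,\,L_\zeta).
$$
For this operator every $z$ on the unit circle is regular, and
\begin{equation}\label{eq:Dlimit}
D(z)=\tfrac13|z-\zeta|^2 .
\end{equation}

{\it Step 2. The new torus.} Let $\vt_*$ and $L_*$ be the arithmetic means of the
$\vt_j$ and of the $L_j$; they are the components with $\zeta=1$. Near the circle
$\vt_0=\dots=\vt_{n-1}$ we use the following chart. The angles are $(\varphi,\vt_*)$,
and the conjugate variables are $(I,\mu\rho nL_*)$. The remaining variables are the old
$w$, the differences $\vt_j-\vt_*$ and $L_j-L_*$, and $u$. By (\ref{eq:omega}) this
chart is as in Definition \ref{def:torus}.

For the limit map, the equations defining a nondegenerate torus hold on
$$
\Gamma^0=\Gamma\times\{\vt_0=\dots=\vt_{n-1},\ L=0,\ u=0\}.
$$
Their Jacobian with respect to $I$, $L_*$ and the remaining variables is invertible there.
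Indeed, $\Gamma$ is nondegenerate, $\vt_*'-\vt_*=-3L_*$, and $1$ is not an eigenvalue of
$\mathbf R$ or of $\mathbf N_\zeta$ for $\zeta\ne1$. The implicit function theorem gives a
nondegenerate torus $\Gamma_\eps$ of $A_{2n}$ that converges to $\Gamma^0$. It is the
whole set of solutions of these equations in a fixed neighbourhood of $\Gamma^0$. By
uniqueness, the reflection fixes each of its points, so it consists of planar states.

Its generating function satisfies
$$
dS_\eps=(I-I')\,d\varphi+\mu\rho n(L_*-L_*')\,d\vt_*\ \longrightarrow\ dS
$$
uniformly. Hence the points of global maximum of $S_\eps$ accumulate only at points of
$\Gamma^0$ that lie over global maxima of $S$. This proves (\ref{eq:form}).

It now suffices to verify (a)--(e) for large terms of an arbitrary sequence of maxima
of $S_\eps$, $\eps\to0$, that converges to a point over a maximum of $S$. We fix such a
sequence, and denote the corresponding operators $dA_{2n}$ by $\bM_\eps$. Let $\bM$ be the
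operator $dA_n$ at the limiting maximum of $S$. Then
\begin{equation}\label{eq:Mlimit}
\bM_\eps\ \longrightarrow\ \bM\oplus\bigoplus_{\zeta\in U_n}\mathbf N_\zeta\oplus\mathbf R .
\end{equation}

{\it Step 3. Properties (a), (b) and (d).} The form (\ref{eq:omega}) degenerates in the
limit, so Krein's theory cannot be applied to (\ref{eq:Mlimit}) directly. Multiply the
variations of $(\vt,L)$ by $\sqrt{\mu\rho}$ and those of $u$ by $\sqrt{\mu\rho/\eps}$.
The symplectic form then becomes independent of $\eps$. In these coordinates, the blocks
of the Hessian of $\mu\rho F$ have the following orders:
$$
\begin{array}{c|ccc}
 & X & (\vt,L) & u\\ \hline
X & \rho & \sqrt\rho & \sqrt{\rho\eps}\\
(\vt,L) & \sqrt\rho & 1 & \sqrt\eps\\
u & \sqrt{\rho\eps} & \sqrt\eps & \eps
\end{array}
$$
The middle block converges to the Hessian of $-\frac32\sum L_j^2$. Hence
(\ref{eq:Mlimit}) holds in these coordinates too, now in a fixed symplectic group.

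Properties (a) and (b) hold for the limit operator and are open. The limit operator has
$2k+2$ eigenvalues in $B_1$. All points of $C_1$ are regular for it, and by
(\ref{eq:Dlimit}) its matrix $D(z)$ is the direct sum of the old one and
$\frac13|z-1|^2$. This matrix is positive definite at the ends of $C_1$. These
properties are open, and the rescaling changes $D$ only by a congruence. This proves (d).

Let $\zeta\in U_N\setminus\{1\}$. The eigenvalues of $\bM$ in $B_\zeta$ are definite and
different from $\zeta$. So they are not eigenvalues of the other summands in
(\ref{eq:Mlimit}), and the nearby eigenvalues of $\bM_\eps$ are definite and different from
$\zeta$. To prove (c), it remains to study the two eigenvalues of $\bM_\eps$ that converge to each
$\zeta\in U_n\setminus\{1\}$. We return to the unscaled variations.

\medskip
{\it Step 4. The phases along the solution.} By (\ref{eq:twist}),
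$$
\vt_j(t+1)=\vt_{j+1}(t),\qquad L_j(t+1)=L_{j+1}(t),\qquad \mathbf Ru(1)=u(0).
$$
Since $\dot u=O(\eps)$ and $\mathbf R-1$ is invertible, $u=O(\eps)$. Since
$\dot L_j=O(\rho)$, all the $L_j(t)$ differ from one constant by $O(\rho)$. The mean of
$\dot\vt_j$ vanishes, so by (\ref{eq:dF}) this constant is $O(\eps)$. Now (\ref{eq:V2}) and
(\ref{eq:dF}) give
$$
\dot\vt_j=\const-\eps\sigma_j(Q(t))+O(\rho).
$$
The functions $\vt_j$ are time shifts of one $n$-periodic function. Therefore
\begin{equation}\label{eq:phase}
\vt_j-\vt_0=\eps(\Theta_0-\Theta_j)+O(\rho),
\end{equation}
where the $\Theta_j$ are computed along $Q(t)$.

\medskip
{\it Step 5. The multipliers near $\zeta\in U_n\setminus\{1\}$.} We apply Lemma \ref{lem:arc}
with $k=1$. The role of $(\varphi,I)$ is played by $(\vt_\zeta,L_\zeta)$, and that of $w$ by all other
components. Choose a fixed short arc around $\zeta$ containing no eigenvalues of the other
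summands in (\ref{eq:Mlimit}). For small $\eps$ its points are regular, and it contains
at most two eigenvalues of $\bM_\eps$. By (\ref{eq:Dlimit}), $D>0$ at its ends. We have to
show that $D(\zeta)<0$.

Let $v_0$ be the variation with $\delta\vt=e_\zeta$ and all other components zero.
By (\ref{eq:dF}), all second derivatives of $F$ that involve $\vt$ are $O(\rho)$. Hence the
solution of the variational equations starting at $v_0$ is $v_0+O(\rho)$ for
$0\le t\le1$, and
$$
\delta L(1)=-\int_0^1F_{\vt\vt}\,e_\zeta\,dt+O(\rho^2).
$$
In particular $\bM_\eps v_0=\zeta v_0+O(\rho)$. So the solution of (\ref{eq:bvp}) with
$z=\zeta$ and $\vt_\zeta=1$ is $v_0+v_1$, where $v_1=O(\rho)$. Again by (\ref{eq:dF}), the
$L_\zeta$-component of $\bM_\eps v_1$ equals $\zeta$ times that of $v_1$, up to
$O(\rho|v_1|)$. Thus $v_1$ contributes $O(\rho^2)$ to $D(\zeta)$, and
$$
D(\zeta)=\frac1n\int_0^1\bigl(F_{\vt\vt}\,e_\zeta\bigr)\cdot\overline{e_\zeta}\;dt+O(\rho^2).
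$$
Here we may substitute (\ref{eq:V4}) with $\Lambda_j=1$ and $u=0$, since
$\Lambda_j-1$ and $|u|^2$ are $O(\eps^2)$. Using the symmetry (\ref{eq:twist}), we obtain
\begin{equation}\label{eq:Dzeta}
D(\zeta)=\frac{9M\rho}{64}\sum_{d=1}^{n-1}|1-\zeta^d|^2
\Bigl\langle\frac{\cos2(\beta d+\vt_d-\vt_0)}{|Q_0-Q_d|^5}\Bigr\rangle+O(\rho^2).
\end{equation}
The sum converges to the number $h_\zeta$ of the limiting $n$-body solution. If
$(n,\zeta)\ne(4,-1)$, then $h_\zeta<0$ by (e), and so $D(\zeta)<0$.

Let $(n,\zeta)=(4,-1)$, so that $\beta=\pi/4$. Only $d=1$ and $d=3$ contribute to
(\ref{eq:Dzeta}), and their contributions are equal by (\ref{eq:twist}). By
(\ref{eq:phase}) and (\ref{eq:orders}),
$$
\cos2(\beta+\vt_1-\vt_0)=-\sin2(\vt_1-\vt_0)=-2\eps(\Theta_0-\Theta_1)+o(\eps).
$$
Hence the sum in (\ref{eq:Dzeta}) equals $-16\eps(\cJ+o(1))$. Since $\cJ>0$ and
$\rho^2=o(\rho\eps)$, again $D(\zeta)<0$.

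By Lemma \ref{lem:arc}(B), the two eigenvalues are simple, lie on the unit circle and
differ from $\zeta$. A simple eigenvalue on the unit circle is definite. This proves (c).

\section{Verifying the sign conditions}\label{sec:signs}

We now prove property (e) for the $2n$-body solutions (\ref{eq:form}), along the sequence fixed in
Step 2 of \S\ref{sec:construct}. In this section $Q_j$ and $x_j$ denote the original
variables.

\subsection{The numbers $h_\zeta$}

For $2n$ bodies,
$$
h_\zeta=\sum_{d=1}^{2n-1}|1-\zeta^d|^2\,c(d)\cos\frac{\pi d}n,
\qquad \zeta\in U_{2n}\setminus\{1\}.
$$
If $\zeta^n=-1$, the term $d=n$ equals $-4c(n)=-4r^{-5}(1+o(1))$, while all other terms
are bounded. So $h_\zeta<0$.

Let $\zeta^n=1$. The term $d=n$ vanishes, and we combine the terms $d$ and $d+n$:
$$
h_\zeta=\sum_{d=1}^{n-1}|1-\zeta^d|^2\bigl(c(d)-c(d+n)\bigr)\cos\frac{\pi d}n .
$$
Put $f(Q)=|Q|^{-5}$ on the plane, and $Q=Q_0-Q_d$. Then
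$$
c(d)-c(d+n)=\Bigl\langle f\bigl(Q+\tfrac12(x_0-x_d)\bigr)
-f\bigl(Q+\tfrac12(x_0+x_d)\bigr)\Bigr\rangle .
$$
Up to a rotation, the time shift by $n$ preserves all the $Q_j$ and changes the signs of
all the $x_j$. So the terms linear in $x$ have zero mean, and
$$
c(d)-c(d+n)=-\tfrac12\bigl\langle d^2f(Q)(x_0,x_d)\bigr\rangle+O(r^3).
$$
By (\ref{eq:form}), $r^{-2}d^2f(Q)(x_0,x_d)$ is the sum of three terms:
$\frac12\Delta f(Q)\cos\beta d$, a term oscillating with frequency $2/\eps$, and $o(1)$. The
coefficients of the oscillating term are functions of $Q(t)$, which converges uniformly. So
its mean tends to zero by the Riemann--Lebesgue lemma. Since $\Delta f=25|Q|^{-7}$, we get
$$
h_\zeta=-\frac{25}4r^2\Bigl(\sum_{d=1}^{n-1}|1-\zeta^d|^2
\bigl\langle|Q_0-Q_d|^{-7}\bigr\rangle\cos^2\frac{\pi d}n+o(1)\Bigr).
$$
All the summands are nonnegative. For $n\ge4$ the summand $d=1$ has a positive limit,
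so $h_\zeta<0$. For $n=1$ there is no $\zeta\ne1$ with $\zeta^n=1$. For $n=2$ the only
one is $\zeta=-1$, which is the excluded case $(2n,\zeta)=(4,-1)$.

\subsection{The number $\cJ$ for four bodies}

Let $n=2$, so that $\beta=\pi/2$ and $r^3=\eps^2/2$. The old torus $\Gamma$ comes from the
step $n=1$, in which $V=0$. It consists of the states of a single circular orbit of two bodies,
and $\varphi$ is the angle on this orbit.

\medskip
{\it Step 1. A short relative period.} Let $x\in\Gamma_\eps$ be the fixed point
under consideration. Let $x^+$ be obtained from it by the relabelling $q_j\mapsto q_{j+1}$.
The point $x^+$, and the points $e^{i\gamma}\Phi^tx$ with $t=O(\eps)$, are fixed by $A_4$ and
close to $\Gamma^0$. Hence they lie on $\Gamma_\eps$, where a point is determined by
$(\varphi,\vt_*)$.

The relabelling adds $(\pi,\pi/2)$ to $(\varphi,\vt_*)$, and a rotation adds the same angle
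to both. Along the flow, the value of $\vt_*-\varphi$ at the point $\Phi^tx$ grows at the rate
$1/\eps+O(1)$. Consequently $x^+=e^{i\gamma}\Phi^{t_0}x$ for some $\gamma$ and some
$t_0=-\frac\pi2\eps(1+o(1))$.

Put $Q=Q_0-Q_1$ and $\tau=2|t_0|$. Applying the last relation twice, we see that $|Q|$ is
$\tau$-periodic. We also see that, in the frame whose real axis is directed along $Q$,
$$
x_j(t+\tau)=-x_j(t).
$$
We use this frame from now on. A change of the units of length and time that preserves the
equations does not affect the sign of $\cJ$ or the relation $r^3=\eps^2/2$. So we may
assume that $\langle|Q|\rangle=1$. The second derivative of $|Q|$ is bounded, whence
$$
|Q|=1+O(\eps^2)=1+o(r^2).
$$
By (\ref{eq:form}), with $\psi=\pi t/\tau+\const$,
\begin{equation}\label{eq:x01}
x_0=r\bigl(e^{i\psi}+o(1)\bigr),\qquad x_1=r\bigl(ie^{i\psi}+o(1)\bigr),\qquad
\dot\psi=\eps^{-1}(1+o(1)).
\end{equation}

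{\it Step 2. The distance within a binary.} We derive the leading term of the
``variation'' of lunar theory \cite{Hill}. In addition to its Kepler acceleration, $x_0$
has the tidal acceleration $\frac12(3\Re x_0-x_0)+o(r)$. Let $a=|x_0|$, and let $G$ be the
angular momentum of $x_0$ per unit mass in the inertial frame. Both are $\tau$-periodic,
$G=r^2\eps^{-1}(1+o(1))$, and
$$
\dot G=-\tfrac34r^2\sin2\psi+o(r^2),\qquad
\ddot a=\frac{G^2}{a^3}-\frac1{2a^2}+\frac r4(1+3\cos2\psi)+o(r).
$$
Hence $G=\langle G\rangle+\frac38\eps r^2\cos2\psi+o(\eps r^2)$. The function
$y=a-\langle a\rangle$ is $o(r)$ and satisfies
$$
\ddot y+\eps^{-2}y=\const+\tfrac32r\cos2\psi+o(r)+o\bigl(\eps^{-2}\max|y|\bigr).
$$
On $\tau$-periodic functions with zero mean, the operator on the left has an inverse of norm
$O(\eps^2)$ in the uniform norm, because $\tau=\pi\eps(1+o(1))$. Thus
$y=-\frac12\eps^2r\cos2\psi+o(\eps^2r)$, and
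\begin{equation}\label{eq:sib}
\tfrac14|x_0|^{-3}=\const+\tfrac34\cos2\psi+o(1).
\end{equation}
The same formula holds for $x_1$, with $\psi+\pi/2$ in place of $\psi$ and with the same constant.

\medskip
{\it Step 3. Computing $\cJ$.} We split functions into parts that are even and odd under
$t\mapsto t+\tau$. The mean of the product of an even and an odd function is zero. We have
$q_0-q_1=|Q|+b$, where
$$
b=\tfrac12(x_0-x_1)=\tfrac r2\bigl((1-i)e^{i\psi}+o(1)\bigr)
$$
is odd. Use the expansion
$|1+b|^{-5}=1-5\Re b+\frac{35}4\Re b^2+\frac{25}4|b|^2+O(|b|^3)$. It gives
\begin{align*}
\bigl(|q_0-q_1|^{-5}\bigr)_{\rm even}&=\const+\tfrac{35}8r^2\sin2\psi+o(r^2),\\
\bigl(|q_0-q_1|^{-5}\bigr)_{\rm odd}&=-\tfrac52r(\cos\psi+\sin\psi)+o(r).
\end{align*}
The other binary contributes $\frac12-\frac34\Re x_0+O(r^2)$ to $\sigma_0$, and
$\frac12+\frac34\Re x_1+O(r^2)$ to $\sigma_1$. The functions $|x_0|^{-3}$ and $|x_1|^{-3}$ are
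even. By (\ref{eq:x01}) and (\ref{eq:sib}),
$$
(\sigma_0-\sigma_1)_{\rm even}=\tfrac32\cos2\psi+o(1),\qquad
(\sigma_0-\sigma_1)_{\rm odd}=-\tfrac34r(\cos\psi-\sin\psi)+o(r).
$$
These functions have zero mean and period $2\tau=O(\eps)$. Taking primitives with zero mean
preserves parity, and we find
\begin{align*}
(\Theta_0-\Theta_1)_{\rm even}&=\tfrac34\eps\sin2\psi+o(\eps),\\
(\Theta_0-\Theta_1)_{\rm odd}&=-\tfrac34\eps r(\sin\psi+\cos\psi)+o(\eps r).
\end{align*}
Therefore
$$
\cJ=\eps r^2\Bigl(\frac{105}{64}+\frac{15}8+o(1)\Bigr)
=\eps r^2\Bigl(\frac{225}{64}+o(1)\Bigr)>0 .
$$
This establishes (e) and completes the proof of Theorem \ref{th:double}. \qed

\section{Deriving Theorems \ref{th:main} and \ref{th:struct} from Theorem \ref{th:double}}
\label{sec:derive}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:struct}]
{\it Step 1.} Starting from $n=1$, apply Theorem \ref{th:double} $K$ times. We obtain an
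admissible torus of $A_N$. By Lemma \ref{lem:gen}, a point of maximum of its generating
function gives a planar collision-free solution satisfying (\ref{eq:twist}).
Since $3\alpha=2\pi$, we have $q_j(t+3)=q_{j+3}(t)$. Thus the solution has period $3N$, and
$q_{3j}(t)=q_0(t+3j)$. As $3$ is prime to $N$, it is a simple choreography.

At the last step, $\eps$ can be any sufficiently small number satisfying (\ref{eq:eps}).
Since $N\ge4$, the ratio of the smallest mutual distance to the largest tends to zero with
$\eps$. So infinitely many of these choreographies are pairwise non-similar.

{\it Step 2.} Let $\bM=dA_N$ at the chosen point. Let $V_1$ be the real spectral subspace of
the disc $B_1$, and $V'$ that of the other discs. By (d), $\dim V_1=2K$. The Hessian of $S$ at a
maximum is nonpositive, so $D(1)\le0$ by Lemma \ref{lem:gen}. Lemma \ref{lem:arc}(A), applied
to the arc $C_1$, shows that all $2K$ eigenvalues of $\bM|_{V_1}$ lie on the unit circle. It also
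shows that the only nontrivial Jordan blocks have size two and eigenvalue $1$. There are at most $K$
of them.

By (a)--(c), all eigenvalues of $\bM|_{V'}$ are definite, so this operator is structurally
stable. The subspaces $V_1$ and $V'$ are symplectic and skew-orthogonal, because
the spectrum in $B_1$ is invariant under $z\mapsto1/z$. The flow and the rotations about the vertical axis
commute with $A_N$. Hence their generators are fixed by $\bM$ and lie in $V_1$. This proves Theorem
\ref{th:struct}.

{\it Step 3.} Since $g^{3N}$ is the identity, $\Phi^{3N}=A_N^{3N}$. So the monodromy operator
is $\bM^{3N}$. Its eigenvalues lie on the unit circle, and its Jordan blocks have the same sizes
as those of $\bM$. This proves Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
For $N=4$ we have $\dim V_1=4$. The solution is not a relative equilibrium, since
$|q_0-q_1|$ is not constant (\S\ref{sec:signs}). So the two generators in Theorem
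\ref{th:struct} are independent, and they span a Lagrangian plane $\Pi\subset V_1$. The
monodromy operator reduced by the energy and the vertical angular momentum acts on
$\Pi^\omega/\Pi\cong V'$, where $\Pi^\omega$ is the skew-orthogonal complement of $\Pi$. It coincides with
$\bM^{3N}|_{V'}$, which is diagonalizable with spectrum on the unit circle. Fixing the two
horizontal components of the angular momentum restricts it to an invariant subspace,
and this preserves both properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} V.\,I.~Arnold, V.\,V.~Kozlov, A.\,I.~Neishtadt,
\emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.

\bibitem{Bott} R.~Bott, On the iteration of closed geodesics and the Sturm intersection
theory, \emph{Comm. Pure Appl. Math.} {\bf 9} (1956), 171--206.

\bibitem{CGMS} A.~Chenciner, J.~Gerver, R.~Montgomery, C.~Sim\'o, Simple choreographic
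motions of $N$ bodies: a preliminary study, in: \emph{Geometry, mechanics, and dynamics},
Springer, 2002, 287--308.

\bibitem{CM} A.~Chenciner, R.~Montgomery, A remarkable periodic solution of the three-body
problem in the case of equal masses, \emph{Ann. of Math.} {\bf 152} (2000), 881--901.

\bibitem{FG} M.~Fontaine, C.~Garc\'{\i}a-Azpeitia, Braids of the $N$-body problem I: cabling
a body in a central configuration, \emph{Nonlinearity} {\bf 34} (2021); II: carousel solutions
by cabling central configurations, \emph{Calc. Var. Partial Differential Equations} {\bf 61} (2022).

\bibitem{Hill} G.\,W.~Hill, Researches in the lunar theory, \emph{Amer. J. Math.} {\bf 1} (1878).

\bibitem{KS} T.~Kapela, C.~Sim\'o, Computer assisted proofs for nonsymmetric planar
choreographies and for stability of the Eight, \emph{Nonlinearity} {\bf 20} (2007), 1241--1255.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

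\bibitem{Kud} E.\,A.~Kudryavtseva, Relatively-periodic solutions of planetary systems with
satellites and systems with slow and fast variables, arXiv preprint, 2012.

\bibitem{Moe} R.~Moeckel, Linear stability analysis of some symmetrical classes of relative
equilibria, in: \emph{Hamiltonian dynamical systems}, IMA Vol. Math. Appl. {\bf 63},
Springer, 1995, 291--317.

\bibitem{Moore} C.~Moore, Braids in classical dynamics, \emph{Phys. Rev. Lett.} {\bf 70} (1993),
3675--3679.

\bibitem{OX} T.~Ouyang, Z.~Xie, Star pentagon and many stable choreographic solutions of the
Newtonian 4-body problem, \emph{Physica D} {\bf 307} (2015), 61--76.

\bibitem{Rob} G.\,E.~Roberts, Linear stability analysis of the figure-eight orbit in the
three-body problem, \emph{Ergodic Theory Dynam. Systems} {\bf 27} (2007), 1947--1963.

\bibitem{Simo} C.~Sim\'o, New families of solutions in $N$-body problems, in: \emph{European
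Congress of Mathematics (Barcelona, 2000)}, Vol.~I, Birkh\"auser, 2001, 101--115.

\bibitem{Simo8} C.~Sim\'o, Dynamical properties of the figure eight solution of the three-body
problem, \emph{Contemp. Math.} {\bf 292} (2002), 209--228.

\bibitem{YS} V.\,A.~Yakubovich, V.\,M.~Starzhinskii, \emph{Linear differential equations with
periodic coefficients}, Wiley, 1975.

\bibitem{Yu} G.~Yu, Simple choreographies of the planar Newtonian $N$-body problem,
\emph{Arch. Ration. Mech. Anal.} {\bf 225} (2017), 901--935.

\bibitem{Zhao} L.~Zhao, Quasi-periodic solutions of the spatial lunar three-body problem,
arXiv:1308.5529.

\bibitem{Spatial} Linear and KAM stability of spatial three-body orbits, and their continuation
to unequal masses, arXiv:2612.37210.

\bibitem{Tori} The $N$-body problem with arbitrary masses: invariant tori via a nested critical
point framework, arXiv:2612.45189.

\end{thebibliography}

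\end{document}
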